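# Lower Bounds on the Spin-Current Relaxation Time in Highly Polarized Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the relaxation time $\tau$ of the longitudinal spin current in the nearest-neighbor Heisenberg chain at infinite temperature and polarization $P\to1$. For every $\delta>0$, in the thermodynamic limit, $\tau\gtrsim(1-P)^{-9/4+\delta}$ for classical spins and $\tau\gtrsim(1-P)^{-5/3+\delta}$ for quantum spins of any fixed length. No form is assumed for the correlation function. Both times exceed the lowest-order golden-rule time by a power of $1/(1-P)$. The classical exponent lies within the error bar of the value $2.3\pm0.1$ measured by Ragan, Grunwald and Batell, whose analytical argument gave only the exponent 1. We also determine when their memory integral $F(P)$ vanishes as $P\to1$, and we rule out the Gaussian moment ansatz on the square and simple cubic lattices.

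---

The Heisenberg chain is the simplest system in which magnetization is carried by exchange alone. Its high-temperature transport has been studied extensively, mainly in zero field [1]. In the Larmor frame, with the exchange constant, $\hbar$ and the lattice spacing set to 1, the Hamiltonian on a ring of $L$ sites is
$$H=\sum_x\mathbf S_x\cdot\mathbf S_{x+1}.\tag{1}$$
We treat quantum spins of fixed length $S$, and classical unit vectors obeying $\dot{\mathbf S}_x=\mathbf S_x\times(\mathbf S_{x-1}+\mathbf S_{x+1})$. The temperature is infinite on the exchange scale, so the spins are independent, with weight $e^{(B/T)S^z}$. At high polarization the small parameter is $z=e^{-B/T}\sim S(1-P)$ for quantum spins and $\epsilon=T/B\sim1-P$ for classical spins.

Let $G_q(t)$ be the normalized longitudinal spin correlation function. Cowan, Mullin and coworkers [2] took $G_q''$ to be Gaussian and obtained $D_\parallel\propto(1-P^2)^{-1/2}$ for a spin-1/2 model of solid $^3$He. Ragan, Grunwald and Batell [3] simulated the classical chain and found an exponential $G_q''$, with $D_\parallel\propto(1-P^2)^{-2.3\pm0.1}$. They proposed
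$$D_\parallel\approx\frac{|G_q''(0)|}{q^2}\tau,\qquad \tau\approx\frac{|G_q''(0)|}{G_q^{iv}(0)F(P)},\qquad F(P)=\int_0^{t_c}\frac{G_q^{iv}(t)}{G_q^{iv}(0)}dt,\tag{2}$$
with $1\ll t_c\ll\tau$. With the moments of Ref. 2 this gives an exponent of at least 1. They suggested that $F(P)\to0$ might account for the rest.

Less has been proved. In the integrable spin-1/2 chain, part of the current never decays [4]. For the other chains we know only the elementary moment bound, which gives the exponents 1 (classical) and 1/2 (quantum). Almost conserved quantities give bounds of this type for oscillator chains [5] and nearly integrable spin chains [6]. Diagrammatic expansions reach the kinetic time in high dimensions [7]; for one-dimensional waves with coupling $\epsilon$, Ref. 8 reaches times of about $\epsilon^{-5/4}$. Here we construct an almost conserved current that outlives the kinetic time. The kinetic collision term contains umklapp scattering of pairs with total momentum $\pi$ [9], but at this momentum two magnons bind [10]. Once the binding is treated exactly, pair collisions do not relax the current.

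Write $\|X\|^2=L^{-1}\langle|X-\langle X\rangle|^2\rangle$, let $\chi$ be the variance of $S^z_x$, and define
$$J=\sum_x(\mathbf S_x\times\mathbf S_{x+1})^z,\qquad C(t)=L^{-1}\langle J(t)J\rangle=\|J\|^2-\tfrac12\|J(t)-J\|^2 .\tag{3}$$
By the continuity equation, $C(t)/\chi$ is the long-wavelength value of $-G_q''(t)/q^2$. For quantum spins $\chi\sim z$ and $C(0)\sim2S^2z$. For classical spins $\chi\sim\epsilon^2$ and $C(0)\sim2\epsilon^2$. The overall sign of $J$ is immaterial. Constants implied by $\lesssim$ may depend on $S$ and $\delta$, but not on $P$, $L$ or $t$.

**Theorem.** *For every $\delta>0$, all $P$ sufficiently close to 1, all $L\ge L_0(P,\delta)$ and all $t\ge0$,*
$$1-C(t)/C(0)\lesssim\epsilon+\epsilon^{9/2-\delta}t^2\qquad\text{(classical spins)},\tag{4}$$
$$1-C(t)/C(0)\lesssim z^{-\delta}\big(z+z^{5/2}t^{3/2}\big)\qquad\text{(spin }S).\tag{5}$$

We first construct a current that is conserved by two magnons. We then prove Eq. (5), which is short, and Eq. (4), which occupies most of the paper.

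Two magnons with total momentum $K\in[0,2\pi)$ and separation $r\ge0$ have, up to a constant, the Hamiltonian
$$h=\kappa\,\mathsf u+\gamma\,\mathsf v,\qquad \mathsf v=|1\rangle\langle1|.\tag{6}$$
The symmetric hopping matrix has $\mathsf u_{01}=\beta$ and $\mathsf u_{r,r+1}=1$ for $r\ge1$. For spin $S$ we have $\kappa=2S\cos(K/2)$, $\beta^2=2-1/S$ and $\gamma=1$; the state $r=0$ is absent if $S=1/2$. The current is $\sigma\mathsf u$, where $\sigma=2\,d\kappa/dK$. We keep $\gamma>0$ and $\beta\le\sqrt2$ general for later use. In all cases $\|\mathsf u\|\le2$.

The operator $\sigma h/\kappa$ is conserved and differs from the current only at $r=1$, but it has a pole at $K=\pi$. To remove the pole, let $\vartheta$ be smooth, equal to 1 near 0, and supported in $(-1/8,1/8)$. For $|\kappa|<\gamma/8$ let $\Pi$ project on the bound state inside the circle $|E-\gamma|=\gamma/2$. Put
$$w=\frac\sigma\kappa\big[\gamma\mathsf v-\vartheta(\kappa/\gamma)\,h\Pi\big],\qquad\text{so that}\quad[h,\sigma\mathsf u+w]=0.\tag{7}$$
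Expand $h\Pi=(2\pi i)^{-1}\oint E(E-h)^{-1}dE$ in powers of $\kappa$. The zeroth term is $\gamma\mathsf v$. The $m$th has norm $\lesssim\gamma(4|\kappa|/\gamma)^m$ and is supported on $r,r'\le m+1$, since terms without a pole at $E=\gamma$ integrate to zero. Hence $w$ is real, symmetric and smooth in $K$, and
$$|w(r,r')|\lesssim\frac{\gamma}{\gamma+|\kappa|}\,2^{-\max(r,r')}.\tag{8}$$
For $\gamma=1$ every $K$-derivative also decays exponentially in $r,r'$. The position-space kernel of $w$ then decays faster than any power of the diameter of its four positions.

To prove Eq. (5), fix a small $\delta'>0$ and truncate this kernel at diameter $\ell=\lceil z^{-\delta'}\rceil$. Let $b_X^*$ be the normalized product of two lowering operators that creates the two-magnon configuration $X$, and set
$$Q=J+\sum_{X,X'}w(X,X')\,b_X^*b_{X'}=\sum_xq_x .$$
Each $q_x$ is bounded, self-adjoint and supported on $[x,x+\ell]$, and it vanishes when that interval contains no magnon. Also $\|Q-J\|^2\lesssim\ell^cz^2$, where $c$ denotes constants independent of $\delta'$.

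Expand $i[H,q_x]$ in monomials with all $S^-$ to the left of all $S^+$. The terms with at most two factors $S^+$ are determined by the sectors with at most two magnons, and have operator norm $\lesssim\ell^c$. The current of one magnon is conserved. By Eq. (7), the sum of these terms over $x$ is therefore only a truncation error, with coefficients $O(z^\infty)$. Thus
$$\dot Q=\sum_xy_x+O(z^\infty),$$
where $y_x$ has operator norm $\lesssim\ell^c$ and vanishes unless its support contains at least three magnons.

On operators conserving the total $S^z$, the equilibrium state is a trace. The norms $|X|_p=\langle|X|^p\rangle^{1/p}$ therefore obey Hölder's inequality and are invariant in time. For conjugate exponents $p,p'$ we have
$$|y_0(t)|_{p'}\lesssim\ell^cz^{3/p'}.$$
After centering the $q_x$,
$$\frac d{dt}\|Q(t)-Q\|^2=-2\sum_x\langle y_0(t)q_x\rangle+O(z^\infty).$$

By the Lieb–Robinson bound [11], there are $v,c_1>0$ such that $y_0(t)$ can be localized within distance $R$ of its initial support, with norm error $\lesssim\ell^ce^{-c_1(R-vt)}$. Since the state is a product, the sum may be restricted to $|x|\le vt+5\ell$ at the cost $O(z^\infty)$.

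Split this range into residue classes modulo $\ell+1$. Within a class the $q_x$ are independent and bounded, with variance $\lesssim z\ell$. Rosenthal's inequality [12],
$$\Big|\sum q_x\Big|_p\lesssim\Big(\sum|q_x|_2^2\Big)^{1/2}+\Big(\sum|q_x|_p^p\Big)^{1/p},\qquad p\ge2,$$
then bounds the $p$-norm of the whole restricted sum by a multiple of $\ell^c(1+\sqrt{zt})$. Taking $p$ large and $\delta'$ small, we obtain
$$\|Q(t)-Q\|^2\lesssim z^{3-\delta}\,t\,(1+\sqrt{zt}).\tag{9}$$
Equation (5) follows from Eq. (3), the bound on $\|Q-J\|$, and $z^2t\le z+z^{5/2}t^{3/2}$.

For classical spins, collisions are weak rather than rare, and a different argument is needed. On the upper hemisphere we use the Holstein–Primakoff variable [13]
$$a=S^-/\sqrt{\epsilon(1+S^z)}.$$
On the lower hemisphere, which has probability at most $e^{-1/\epsilon}$, we replace $(1+S^z)^{-1/2}$ by a fixed smooth continuation. On the upper hemisphere $S^z=1-\epsilon|a|^2$, the measure is proportional to $e^{-|a|^2}d^2a$, and $\dot a_x=-i\,\partial\mathcal H/\partial\bar a_x$ with $\mathcal H=H/\epsilon$. Up to a constant, a bond $xy$ contributes to $\mathcal H$ the term
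$$(\bar a_xa_y+\bar a_ya_x)\Big[1-\frac\epsilon4\big(|a_x|^2+|a_y|^2\big)\Big]-|a_x|^2-|a_y|^2+\epsilon|a_x|^2|a_y|^2+O(\epsilon^2).\tag{10}$$
Let $i\mathcal L$ be the time derivative generated by the terms shown. Let $i\epsilon^2\mathcal L_2$ be that generated by the next term, which has degree six. Bond by bond, both preserve the measure of independent standard complex Gaussians, so $\mathcal L$ is symmetric for that measure.

We expand in Wick polynomials, as in Ref. 14. Let $\mathcal F_n$ be the space of translation-invariant operators $X$ on $n$ bosons on $\mathbb Z$, with the Hilbert–Schmidt norm per site. We identify $X$ with
$$\frac1{n!}\sum X(x_1,\dots,x_n;y_1,\dots,y_n):\!\bar a_{x_1}\cdots\bar a_{x_n}a_{y_1}\cdots a_{y_n}\!:\,,$$
whose Gaussian variance per site is $\|X\|^2$. Only degrees $n$ bounded in terms of $\delta$ will occur.

Wick ordering Eq. (10) gives the dispersion $\omega(k)=2(1-\epsilon)\cos k$, up to a constant, and a two-body operator that we call $U/2$. Put $\Gamma=\sum_x\overleftarrow\partial_{a_x}\overrightarrow\partial_{\bar a_x}$, and let $\Gamma'$ be its conjugate. By Wick's theorem the symbol of $\mathcal LX$ is $\mathcal H(\Gamma-\Gamma')e^{\Gamma+\Gamma'}X$. A commutator of normally ordered boson operators instead has the symbol $\mathcal H(e^\Gamma-e^{\Gamma'})X$. Thus single contractions agree with those of the commutator, and double contractions are twice as large. Triple contractions lower $n$ by one and are fixed by the symmetry of $\mathcal L$. Fourfold contractions cancel. Therefore $\mathcal L=M+A+A^*$, with
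$$MX=\Big[\sum_i\omega(k_i)+\sum_{i<j}U_{ij},\,X\Big],\qquad AX=\frac12\sum_{i\ne j}[U_{ij},X_{\hat\jmath}]\in\mathcal F_{n+1}.\tag{11}$$
Here $X_{\hat\jmath}$ acts on all particles except the $j$th.

For two particles, the Hamiltonian in $M$ is Eq. (6) with
$$\kappa=2(1-\epsilon)\cos(K/2),\qquad\gamma=2\epsilon,\qquad\beta=\sqrt2\,\frac{1-3\epsilon/2}{1-\epsilon}.$$
In the variables $k_{1,2}=K/2\pm p$, the states $|r\rangle$ are $1$ for $r=0$ and $\sqrt2\cos rp$ otherwise. On even functions, $U=\gamma\mathsf v+\kappa(\mathsf u-2\cos p)$, where $\mathsf u-2\cos p$ is $O(\epsilon)$ and supported on $r=0,1$. We set $U=0$ on odd functions.

To return from Gaussians to spins, write each Wick monomial as a product over sites. Replace each nonconstant factor by the same polynomial of $a(\mathbf S_x)$, minus its mean, and call the resulting linear map $\iota$. For $X$ of finite range and $L$ large enough,
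$$\Big\|\frac d{dt}\iota X-i\,\iota\mathcal LX\Big\|\lesssim\epsilon^2\|X\|,\qquad\Big\|\frac d{dt}\iota X-i\,\iota(\mathcal L+\epsilon^2\mathcal L_2)X\Big\|\lesssim\epsilon^3\|X\|,\tag{12}$$
and $\iota$ is an isometry up to an exponentially small relative error. These estimates are uniform in the range of $X$.

The isometry property holds because products with different supports are orthogonal, and the single-site Gram matrices agree up to exponentially small terms. For Eq. (12), apply one bond derivative to one monomial. By Taylor's formula, the error is a function of the two spins of the bond, of $L^2$ norm $O(\epsilon^2)$ or $O(\epsilon^3)$ respectively, times the untouched factors. This function has mean zero, because each bond flow preserves its measure. Split it into parts centered at exactly one or both sites. Every resulting term is centered at each site of its support, so terms with different supports are orthogonal. A given support arises from boundedly many monomials and bonds. Cauchy–Schwarz now gives Eq. (12).

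Let $f=\omega'(k)\in\mathcal F_1$, so that $\|J/\epsilon-\iota f\|\lesssim\epsilon$. From now on we include in $w$ the extra term $\sigma(\mathsf u-2\cos p)$. This preserves Eq. (8), which gives $\|w\|^2\lesssim\epsilon$. We have $Mf=0$, and by Eq. (7)
$$Af+\tfrac12Mw=\tfrac12[h,f(k_1)+f(k_2)+w]=0.$$
Also $A^*w=0$. Indeed, for every real function $\tilde f(k)$, the matrix $A\tilde f$ is real antisymmetric at each $K$, and so is orthogonal to $w$. Hence
$$\mathcal L\big(f+\tfrac12w\big)+\epsilon^2\mathcal L_2f=Y,\qquad Y=\tfrac12Aw+\epsilon^2\mathcal L_2f .\tag{13}$$
The $\mathcal F_1$ component of $\mathcal L_2f$ is a commutator of two convolutions and vanishes, so $Y\in\mathcal F_2\oplus\mathcal F_3$.

We remove most of $Y$ by solving a resolvent equation degree by degree, a device familiar from stochastic lattice gases [15]. Take $\delta<1/2$ and put
$$\eta=\epsilon^{3/2-\delta},\qquad\rho=\eta^{1/3},\qquad\lambda=\log(1/\epsilon).$$
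Then $\epsilon\le\rho^2$ and $\epsilon\rho/\eta=\epsilon^{2\delta/3}$. We shall construct norms $\|\cdot\|_\pm$ on each $\mathcal F_n$, $n\ge2$, such that
$$\|\psi\|\le\|\psi\|_+\lesssim\eta^{-1}\|(M+i\eta)\psi\|_-,\tag{14}$$
$$\|A\psi\|_-\lesssim\epsilon\rho\lambda\|\psi\|,\qquad\|A^*\psi\|\lesssim\epsilon\rho\lambda\|\psi\|_+,\tag{15}$$
$$\|Y\|_-^2\lesssim\epsilon^3\eta\lambda^3.\tag{16}$$

These three estimates imply Eq. (4). Fix an integer $N\ge1/\delta$, and let
$$g_0=(M+i\eta)^{-1}Y,\qquad g_{j+1}=-(M+i\eta)^{-1}Ag_j,\qquad g=\sum_{j=0}^Ng_j.$$
Then $\eta\|g_j\|_+\lesssim(\epsilon^{2\delta/3}\lambda)^j\|Y\|_-$, so $\|g\|^2\lesssim\epsilon$. Since $\|A\|\lesssim\epsilon$,
$$\|\mathcal Lg-Y\|=\|-i\eta g+A^*g+Ag_N\|\lesssim\|Y\|_- .$$
The operator $\mathcal L$ is bounded at bounded degree, so we may truncate $w$ and $g$ to finite range with arbitrarily small error. By Eqs. (12), (13) and (16), the observable $Q=\iota(f+\frac12w-g)$ satisfies
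$$\|Q-J/\epsilon\|^2\lesssim\epsilon,\qquad\|\dot Q\|^2\lesssim\epsilon^3\eta\lambda^3+\epsilon^5.$$
Stationarity gives $\|Q(t)-Q\|\le t\|\dot Q\|$. This is Eq. (4), after renaming $\delta$. It remains to prove Eqs. (14)–(16).

We begin with the definition of the norms. An element of $\mathcal F_n$ is a function of $n$ left and $n$ right momenta, which we call *legs*. Replace each right momentum $k$ by $\pi-k$. The legs then sum to $n\pi$ modulo $2\pi$, and
$$M=\Omega+\sum_b\pm U_b,\qquad\Omega=\sum_{\rm legs}\omega(k_i).$$
The sum runs over pairs $b$ of legs on the same side, with the sign $+$ on the left. We work on all $L^2$ functions, whether symmetric or not.

For any pair $b$, on the same side or not, a *$b$-line* is the circle obtained by fixing all other legs. On it $\Omega=2\kappa_b\cos p+{\rm const}$, where $\kappa_b$ is the value of $\kappa$ at the total momentum of $b$. Let $\mathsf c_b$ project on the harmonics $e^{ijp}$ with $|j|\le j_0$. The fixed integer $j_0$ is large enough for the kernels of $U$ and $\mathcal L_2f$. Then $U_b=\mathsf c_bU_b\mathsf c_b=O(\epsilon)$. On each line, Cauchy–Schwarz gives
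$$\|\mathsf c_b\varphi\|^2\lesssim\int|\varphi|^2dp\tag{17}$$
for every multiplication operator $\varphi$. We put $m_b=\min(1,|\kappa_b|/\rho)$ and $W_b=m_b^{1/2}\mathsf c_b$.

Call $b$ *slow* if its legs are on the same side and $|\kappa_b|\le\rho$. At each point of momentum space, and on each side, select the slow pair with least $|\kappa_b|$, delete its legs, and repeat. Outside a null set this defines a set $\alpha$ of disjoint pairs, the *matching*. Let $\Theta_\alpha$ be the indicator of the region where the matching is $\alpha$. These functions are a momentum-space analogue of the cluster partitions of many-body theory [16]. Define
$$M_\alpha=\Omega+\sum_{b\in\alpha}\pm U_b,\qquad\Lambda_\alpha=(1+M_\alpha^2/\eta^2)^{1/4},$$
$$\|\psi\|_\pm=\sum_\alpha\|\Lambda_\alpha^{\pm1}\Theta_\alpha\psi\|.$$

The matching is nearly constant on each $b$-line. Let $\rho_b=|\kappa_b|$ if $b$ is slow, and $\rho_b=\rho$ otherwise. Let $\mathcal E_b$ be the set where some slow pair $b'$ sharing exactly one leg with $b$ has $|\kappa_{b'}|\le\rho_b$. It meets the line in measure $\lesssim\rho_b$. Off $\mathcal E_b$, the matching is that of the other legs, with $b$ added if it is slow. Consequently
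$$\Theta_\alpha=\Theta_\alpha^b+\varphi,\qquad|\varphi|\le1_{\mathcal E_b}.\tag{18}$$
Here $\Theta^b_\alpha\in\{0,1\}$ is constant on the line. On slow lines it vanishes unless $b\in\alpha$. On the other lines it vanishes unless $\alpha$ leaves both legs of $b$ unmatched.

Next we need a two-leg estimate. On a $b$-line let $h_b$ be either $2\kappa_b\cos p$ or $2\kappa_b\cos p\pm U_b$. For real $E$ put $R=(2\kappa_b\cos p-E-i\nu)^{-1}$. The set $|2\kappa_b\cos p-E|\le\nu$ has measure $\lesssim\sqrt{\nu/|\kappa_b|}$, so
$$\|\mathsf c_bR\|^2\lesssim\nu^{-2}\sqrt{\nu/|\kappa_b|},\qquad\|\mathsf c_bR\,\mathsf c_b\|\lesssim(\nu|\kappa_b|)^{-1/2}.$$
Suppose $\|\psi\|=1$ and $\|(h_b-E)\psi\|\le\mu$, where $\mu\ge\eta$. Write $\psi=R(h_b-E-i\nu)\psi\mp RU_b\psi$, omitting the last term in the free case. Choose $\nu=\mu+c_2\epsilon^2/|\kappa_b|$ with $c_2$ large. After applying $\mathsf c_b$, the last term can be absorbed, and
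$$\|W_b\psi\|^2\lesssim m_b\Big(\sqrt{\mu/|\kappa_b|}+\epsilon/|\kappa_b|\Big)\lesssim\rho\sqrt{\mu/\eta}.$$
Summing over dyadic $\mu$ gives, uniformly in $E$,
$$\big\|W_b\,[1+(h_b-E)^2/\eta^2]^{-1/4}\big\|\lesssim\sqrt\rho.\tag{19}$$

If $b\in\alpha$, or if both legs of $b$ are unmatched, then $M_\alpha-h_b$ acts only on the other legs and conserves their total momentum. By the spectral theorem it may be treated as a number, so $\|W_b\Lambda_\alpha^{-1}\|\lesssim\sqrt\rho$ in these cases. Combining this with Eqs. (17) and (18), we find for all $b$ and $\alpha$
$$\|W_b\Theta_\alpha\Lambda_\alpha^{-1}\|\lesssim\sqrt\rho,\qquad\text{hence}\quad\|W_b\psi\|\lesssim\sqrt\rho\,\|\psi\|_+.\tag{20}$$

We can now prove Eq. (14), whose first inequality is immediate. We have
$$M_\alpha\Theta_\alpha-\Theta_\alpha M=\sum_b\pm\big(1_{b\in\alpha}U_b\Theta_\alpha-\Theta_\alpha U_b\big).$$
On lines that are not slow, the bracket is $-\Theta_\alpha W_bU_bW_b$. On slow lines the constant part of Eq. (18) cancels, leaving
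$$1_{b\in\alpha}W_bZ-Z^*W_b,\qquad Z=m_b^{-1/2}U_b\varphi.$$
By Eq. (17), $\|Z\|\lesssim\epsilon\sqrt\rho$. Equations (19) and (20) therefore give
$$\|\Lambda_\alpha^{-1}(M_\alpha\Theta_\alpha-\Theta_\alpha M)\psi\|\lesssim\epsilon\rho\|\psi\|_+.$$
Now $\eta\|\Lambda_\alpha\Theta_\alpha\psi\|=\|\Lambda_\alpha^{-1}(M_\alpha+i\eta)\Theta_\alpha\psi\|$. Summing over $\alpha$ and absorbing the error, since $\epsilon\rho\ll\eta$, proves Eq. (14).

For Eq. (15) we need the three-leg density of states. On the torus $k_1+k_2+k_3=K$, let $\mathcal A(K,\mu)$ be the supremum over $E$ of the area where $|\sum_i\omega(k_i)-E|\le\mu$. We claim that, for $\mu\le1$,
$$\mathcal A(K,\mu)\lesssim\mu^{2/3},\qquad\int\mathcal A(K,\mu)\,dK\lesssim\mu\log^2(2/\mu).\tag{21}$$

To see this, note that $|\sin k-\sin k'|$ is comparable to the product of the distances from $k'$ to $k$ and to $\pi-k$. If all $|\sin k_i-\sin k_j|\le\theta$, then $k_2$ and $k_3$ lie within $O(\theta/(|\cos k_1|+\sqrt\theta))$ of $k_1$ or $\pi-k_1$. To this accuracy, $K$ equals $3k_1$ or $\pm k_1$ modulo $\pi$. In particular $|\cos K|\lesssim|\cos k_1|+\sqrt\theta$. It follows that $k_1$, and by symmetry each $k_i$, is confined to a set of measure $\lesssim d_\theta=\theta/(|\cos K|+\sqrt\theta)$.

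Where in addition one difference of sines exceeds $\theta/2$, integration along the corresponding line bounds the area by a multiple of
$$\min(d_\theta^2,\ \mu d_\theta/\theta)\le\min\Big(\theta,\ \frac{\mu}{|\cos K|+\sqrt\theta}\Big).$$
Summing over dyadic $\theta$ gives $\mathcal A\lesssim\min\big(\mu^{2/3},\,\mu\log(2/\mu)/|\cos K|\big)$, which implies Eq. (21).

By Eq. (11), $A$ splits one leg into three and multiplies by the kernel of $U$, a trigonometric polynomial. So, up to symmetrization, $A^*$ is a finite sum of operators $O(\epsilon)\,\mathsf t$. Here $\mathsf t$ integrates three legs against a character over their torus, with the outside legs fixed. Both parts of Eq. (15) thus follow from
$$\|\mathsf t\,\Theta_\alpha\Lambda_\alpha^{-1}\|\lesssim\rho\lambda.\tag{22}$$

Let $\Theta^0_\alpha$ indicate that $\alpha$ is the matching of the outside legs alone. It vanishes if $\alpha$ touches the triple. Otherwise, we treat the outside part of $M_\alpha$ as a number, and Cauchy–Schwarz with Eq. (21) gives
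$$\|\mathsf t\,\Theta_\alpha^0\Lambda_\alpha^{-1}\|^2\lesssim\sup_{K,E}\int\frac{\eta\,dk_1dk_2}{\eta+|\sum_i\omega(k_i)-E|}\lesssim\eta^{2/3}=\rho^2.$$

It remains to treat $\psi=(\Theta_\alpha-\Theta^0_\alpha)\Lambda_\alpha^{-1}\phi$, where $\|\phi\|=1$. By Eqs. (19) and (20), $\|W_b\psi\|^2\lesssim\rho$ for each pair $b$ in the triple. Let $s_i$ indicate that leg $i$ forms a slow pair with an outside leg, or that the complementary pair $b$ in the triple is slow. On the torus, $s_i$ depends only on $k_i$ and has support of measure $\lesssim\rho$. The function $\psi$ vanishes where all three $s_i$ vanish.

Thus $\psi=\sum_is_i\psi$ outside a set of area $O(\rho^2)$. That set contributes $O(\rho)$ to $\mathsf t\psi$, by Cauchy–Schwarz. For each remaining term, integrate first along the $b$-line and then apply Cauchy–Schwarz in $k_i$:
$$\|\mathsf t\,s_i\psi\|^2\lesssim\Big(\sup\int\frac{s_i\,dk_i}{m_b+\rho}\Big)\big(\|W_b\psi\|^2+\rho\|\psi\|^2\big)\lesssim\rho\lambda\cdot\rho.$$
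This proves Eq. (22), and hence Eq. (15).

We turn to Eq. (16). The kernel of $\mathcal L_2f$ is a trigonometric polynomial, so it is a finite sum of bounded functions acted on by operators $\mathsf t^*$. By Eq. (22),
$$\|\epsilon^2\mathcal L_2f\|_-^2\lesssim\epsilon^4\rho^2\lambda^2\le\epsilon^3\eta\lambda^2.$$
In the original momenta, a term $U_{13}w_{12}$ of $Aw$ has the kernel
$$U(k_1,k_3;K'-k_2,k_3')\;w(K'-k_2,k_2;k_1',k_2'),$$
where $K'=k_1'+k_2'$ and $k_3'=k_1+k_2+k_3-K'$. The other terms are permutations and left–right mirror images. Expand $w$ in the states $|r\rangle$ and use Eq. (8). The term becomes a sum, with coefficients of total size $O(\epsilon)$, of products $\xi\zeta$. Here $\xi$ is a character of the left legs, while $\zeta$ depends on one right pair $b'$ and obeys
$$|\zeta|\le\frac{\epsilon}{\epsilon+|\kappa_{b'}|}.$$

For a self-adjoint operator $X$ define
$$\mathcal N_X(\psi;\mu)=\sup_E\|1_{|X-E|\le\mu}\,\psi\|^2\asymp\sup_E\mu^2\|(X-E+i\mu)^{-1}\psi\|^2 .$$
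The resolvent identity gives a comparison rule. If a projection $\Pi_0$ commutes with $X_0$ and $\Pi_0\psi=\psi$, then
$$\sup_E\|(X-E+i\mu)^{-1}(X-X_0)\Pi_0\|\lesssim1\quad\Longrightarrow\quad\mathcal N_X(\psi;\mu)\lesssim\mathcal N_{X_0}(\psi;\mu).\tag{23}$$
Covering the bounded spectrum by intervals of length $\eta$ shows that $\|\Lambda_\alpha^{-1}\psi\|^2\lesssim\lambda\,\mathcal N_{M_\alpha}(\psi;\eta)$. Equation (16) is therefore reduced to
$$\mathcal N_{M_\alpha}(\Theta_\alpha\xi\zeta;\eta)\lesssim\epsilon\eta\lambda^2.\tag{24}$$

At fixed total left momentum $K$, the left and right sides factorize. We write $M_\alpha=M_{\rm l}+M_{\rm r}$ and $\Theta_\alpha=\Theta_{\rm l}\Theta_{\rm r}$. Any product of a left and a right vector satisfies
$$\mathcal N_{M_\alpha}(\xi_1\zeta_1;\eta)\lesssim\int\mathcal N_{M_{\rm l}}(\xi_1;\eta)\,\|\zeta_1\|^2\,dK,\tag{25}$$
and $\|\zeta\|^2\lesssim\epsilon$ at each $K$. If $\alpha$ has no left pair, then $\mathcal N_{M_{\rm l}}(\Theta_{\rm l}\xi;\eta)\lesssim\mathcal A(K,\eta)$, and Eq. (21) gives Eq. (24).

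Otherwise $\alpha$ has one left pair $b$. With $1_b$ indicating that $b$ is slow, $\Theta_{\rm l}=1_b-1_b1_{\mathcal E_b}$. Put $\zeta_0=1_{b'}\zeta$ if $b'\in\alpha$, and $\zeta_0=0$ if not. Then
$$\Theta_\alpha\xi\zeta=-(1_b1_{\mathcal E_b}\xi)(\Theta_{\rm r}\zeta)+(1_b\xi)(\Theta_{\rm r}\zeta-\zeta_0)+(1_b\xi)\,\zeta_0.\tag{26}$$

For the first term, use Eq. (23) with $\Pi_0=1_b1_{\mathcal E_b}$ to remove $U_b$. This is allowed because Eqs. (17) and (19) give $\|(M_{\rm l}-E+i\eta)^{-1}U_b\Pi_0\|\lesssim\epsilon\rho/\eta$. The bound is then the same as when there is no left pair.

In the second term, the right factor is supported where $b'$ is not slow, or in $\mathcal E_{b'}$. Its squared norm is therefore $\lesssim\epsilon^2/\rho+\epsilon^2\lambda\lesssim\epsilon^2/\rho$. On the left we use the coarser resolution $\epsilon\ge\eta$, at which Eq. (23) removes $U_b$ and gives the bound $\mathcal A(K,\epsilon)$. By Eqs. (21) and (25), this term contributes $\lesssim\epsilon^3\lambda^2/\rho\le\epsilon\eta\lambda^2$.

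In the third term, $\alpha=\{b,b'\}$ and both pairs are slow. We use the coordinates $\kappa=\kappa_b$ and $\kappa'=\kappa_{b'}$, together with the relative momenta $p$, $p'$ and $p''$ of $b$, $b'$ and the two unmatched legs. The Jacobian is comparable to 1. The vector depends on $p''$ only through a phase independent of $p$ and $p'$.

By momentum conservation, the unmatched pair has $\kappa''=-x+O(\rho^3)$, where $x=\kappa+\kappa'$. Also $U_b=\gamma\mathsf v+O(\epsilon\rho)$. Both errors are $O(\eta)$, so Eq. (23) lets us replace $M_\alpha$ by
$$2\kappa\cos p+\gamma\mathsf v+h_{b'}-2x\cos p''.$$
Fix $\kappa'$ and a spectral value of $h_{b'}$. The total weight of these variables is $\|\zeta_0\|^2\lesssim\epsilon$. Let $y$ be the spectral variable of $2\kappa\cos p+\gamma\mathsf v-E$, with $E$ arbitrary. The set of $p''$ where $|y-2x\cos p''|\le\eta$ is empty unless $|y|\le1$. Inverting the cosine shows that its measure is
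$$\lesssim\sum_\pm\frac{\eta}{\sqrt{(|x|+\eta)(|y\pm2x|+\eta)}}.\tag{27}$$

For an interval $I$ of length $\mu$ and an interval $\Delta$ of length $\nu$, we claim that
$$\int_I\big\|1_\Delta\big(2\kappa(\cos p\pm1)+\gamma\mathsf v\big)\,e^{ijp}\big\|^2d\kappa\lesssim\sqrt{\mu\nu},\tag{28}$$
uniformly in the integer $j$. This is an instance of spectral averaging [17]. Let $V=2(1\pm\cos p)+\nu/\mu$, which is strictly positive. Up to a sign, and a scalar that varies by $\nu$ on $I$, the operator in Eq. (28) is $\kappa V\pm\gamma\mathsf v$. Closing the contour in the lower half of the $\kappa$ plane gives
$$\int_{\mathbb R}{\rm Im}\big\langle e^{ijp},(\kappa V\pm\gamma\mathsf v-E-i\nu)^{-1}e^{ijp}\big\rangle\,d\kappa=\pi\big\langle e^{ijp},V^{-1}e^{ijp}\big\rangle\lesssim\sqrt{\mu/\nu}.$$
Multiplying by $\nu$ proves Eq. (28).

By Eqs. (27) and (28), each dyadic region $|x|+\eta\sim\mu$, $|y\pm2x|+\eta\sim\nu$ contributes $O(\eta)$. There are $O(\lambda^2)$ such regions. Including the weight $\epsilon$ proves Eq. (24), and completes the proof of the theorem. $\blacksquare$

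Let $\tau$ be the first time at which $C(t)=C(0)/e$, with $\tau=\infty$ if there is none. Equations (4) and (5) give our main result:
$$\boxed{\ \tau\gtrsim(1-P)^{-9/4+\delta}\quad\text{(classical)},\qquad\tau\gtrsim(1-P)^{-5/3+\delta}\quad\text{(spin }S)\ }\tag{29}$$
The running diffusion coefficient $D(t)=\chi^{-1}\int_0^tC(s)\,ds$ satisfies $D(t)\gtrsim t$ for $t\le\tau$, so it reaches values of at least these orders. If $C(t)\ge0$, as in both the Gaussian and the exponential ansatz, $D_\parallel=D(\infty)$ obeys the same lower bounds. We do not prove that positivity, or the existence of $D(\infty)$.

We now compare these results with Eq. (2). For quantum and classical spins alike, $\dot J$ consists of nearest-neighbor two-site terms and
$$\pm\sum_x(S^x_xS^x_{x+1}+S^y_xS^y_{x+1})(S^z_{x-1}-S^z_{x+2}).$$
The displayed part is orthogonal to the rest and has squared norm $2\chi C(0)$. Thus $|C''(0)|\ge2\chi C(0)$. If $F$ stayed bounded away from zero, Eq. (2) would give at most the golden-rule time $1/\chi$, which is $\epsilon^{-2}$ or $z^{-1}$. Equation (29) excludes both.

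The average of $F$ over cutoffs $0\le t_c\le t$ is exactly $\bar F=[C(0)-C(t)]/(t|C''(0)|)$. The theorem therefore gives
$$\bar F\lesssim\frac1{\epsilon t}+\epsilon^{5/2-\delta}t\quad\text{(classical)},\qquad\bar F\lesssim z^{-\delta}\Big(\frac1t+z^{3/2}t^{1/2}\Big)\quad\text{(spin }S).\tag{30}$$
At the admissible cutoffs $t=\epsilon^{-7/4}$ and $t=1/z$, these bounds are $\epsilon^{3/4-\delta}$ and $z^{1-\delta}$. In this averaged sense, the suggestion of Ref. 3 that $F(P)\to0$ is correct.

For the classical chain with a microscopic cutoff, however, $F$ does not vanish. The equation of motion gives
$$\dot J=\sum_x(\mathbf S_x\cdot\mathbf S_{x+1})(S^z_{x-1}-S^z_x+S^z_{x+1}-S^z_{x+2}).$$
Its leading term is a multiple of $\epsilon^2[\mathsf v,2\sigma\cos p]\in\mathcal F_2$. The kernel is proportional to $\sin(K/2)\,uu'(u-u')$, where $u=\cos p$ and $u'=\cos p'$. At fixed $t$ and $\epsilon\to0$, Eq. (12) shows that it evolves freely, with frequency $4\cos(K/2)(u-u')$. Hence
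$$\frac{C''(t)}{C''(0)}\to\frac{16}3\;\overline{u^2u'^2(u-u')^2\,\frac{{\rm J}_1(4(u-u')t)}{4(u-u')t}},$$
where ${\rm J}_1$ is the Bessel function and the bar averages over $p$ and $p'$. Using $\int_0^\infty {\rm J}_1(s)\,ds/s=1$, we obtain
$$\lim_{t_c\to\infty}\lim_{P\to1}F=\frac43\,\overline{u^2u'^2|u-u'|}=\frac{16}{3\pi^2}\int_0^{\pi/2}\!\sin^3\!\theta\,(\theta-\sin\theta\cos\theta)\,d\theta=\frac{416}{135\pi^2}.\tag{31}$$
So $\tau$ cannot be read from the fourth derivative on the exchange time scale. That part of the integral is cancelled, in the average above, once $t\gg1/\epsilon$.

The argument leading to Eq. (9) also bears on the moment method of Ref. 2. On $\mathbb Z^d$, take $Q$ to be one component of the current. Then $y_x$ requires two magnons, and the light cone contains $O((t+\ell)^d)$ sites. The same steps give
$$1-C(t)/C(0)\lesssim z^{1-\delta}\,t\,\big(1+\sqrt{zt^d}\big).$$
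For every $S$, including $1/2$, it follows that $\tau\gtrsim(1-P)^{-3/4+\delta}$ on the square lattice and $\tau\gtrsim(1-P)^{-3/5+\delta}$ on the simple cubic lattice. The Gaussian ansatz gives the exponent $1/2$, and so fails on both. We have not treated the hcp lattice.

We do not claim that the exponents in Eq. (29) are optimal. Inserting Eq. (30) into the ansatz (2) would raise them to $11/4$ and $2$, which suggests that the measured value 2.3 is not yet asymptotic. That step is heuristic, and upper bounds on $\tau$ remain open.
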